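# Wave packet compression and fast Fourier transforms on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast spectral and framelet algorithms on a compact Riemannian manifold presuppose a fast transform between Laplace–Beltrami coefficients and point values. We prove that on every smooth closed manifold of dimension $d\ge2$, the transform for $N$ modes and $O(N)$ arbitrary points can be applied, after precomputation and to any polynomial accuracy, in $O(N^{3/2-1/(2d)+\delta})$ arithmetic operations for every $\delta>0$. On every surface the exponent is $5/4+\delta$. The basis may mix eigenfunctions whose frequencies agree to within the given accuracy. Some such freedom is necessary: for a prescribed eigenbasis we show that the optimal worst-case exponent is $2-1/d$. If the spectrum does not cluster at a certain coarse scale, the smaller exponent is attained for every eigenbasis and with $O(\log N)$-bit arithmetic.

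## 1. Introduction and motivation

Data in cosmology, geoscience, medical imaging and computer graphics often live on a curved space. On a compact Riemannian manifold $\mathcal M$ of dimension $d$, the eigenfunctions $u_1,u_2,\dots$ of the Laplace–Beltrami operator take the place of the trigonometric system. The basic computational task is the discrete Fourier transform

$$
(c_k)_{k\le N}\longmapsto\Big(\sum_{k\le N}c_ku_k(x_i)\Big)_{i\le m},\qquad x_1,\dots,x_m\in\mathcal M, \tag{1.1}
$$

together with its adjoint and inverse. For $m\asymp N$, direct summation takes order $N^2$ operations. Nearly linear algorithms exist on tori [9] and on the sphere [8, 18], and they rest on symmetry and separation of variables.

Wang and Zhuang [21] constructed tight framelets on compact manifolds and reduced the associated filter bank transforms to (1.1) and its adjoint. Their complexity estimates assume that $\mathcal M$ has a fast Fourier transform. Wu and Zhuang [23] have since replaced the exact quadrature rules of [21] by Marcinkiewicz–Zygmund measures. This leaves the question of how fast (1.1) can be applied on a manifold with no symmetry. A smooth filter can be approximated by a polynomial in the Laplacian [14], but that gives no access to individual Fourier coefficients.

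The closest work is that of Beckman, Potter and O'Neil [2], who compress the matrix of (1.1) by a butterfly factorization. They analyse the method on the flat two-dimensional torus, where the ranks grow and the cost is not quasilinear, and they conjecture the same behaviour in general. Divide-and-conquer eigensolvers [20] apply the eigenvectors of a matrix with off-diagonal rank $\rho$ in about $\rho N$ operations. For a mesh on $\mathcal M$ one has $\rho\approx N^{1-1/d}$, which suggests the cost $N^{2-1/d}$. We show that this exponent is a true barrier for every method that must work for an arbitrary prescribed eigenbasis, and that it can be broken on every closed manifold.

Our approach is to cut the frequencies near $\lambda\asymp N^{1/d}$ into about $\lambda$ windows of about unit length. Each window contains at most about $n=\lambda^{d-1}$ eigenfunctions. We prove that the Laplacian on one window is represented, to all orders in $1/\lambda$, by a sparse Hermitian matrix of size about $n$. The eigenvectors of this matrix can be applied in about $n^{3/2}$ operations, so the total is about $\lambda\cdot\lambda^{3(d-1)/2}\asymp N^{3/2-1/(2d)}$.

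Several ingredients are classical. The sparsity of short-time propagators in wave packet frames goes back to Córdoba and Fefferman [7]; see also Candès and Demanet [6]. Bogomolny [3] reduced an energy shell to a problem of dimension $d-1$ at the level of semiclassical approximation. Our algebraic step adapts the block Krylov factorization of Eberly et al. [11] and the displacement rank method [16]. Applied directly to a sparse discretization of the Laplacian, that step would give only the exponent $3/2$. Our stable variant is related to filter diagonalization [17].

The contributions are as follows. Here $m=O(N)$, $\delta>0$ is arbitrary, and precomputation is not counted.

1. *A fast transform on every closed manifold.* Theorem 3.1 gives the cost $O(N^{3/2-1/(2d)+\delta})$, with no assumption on the geodesic flow, the spectrum or the points. The exponent is $5/4$ for surfaces and $4/3$ for three-manifolds. This theorem uses exact arithmetic.

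2. *Stable transforms.* Theorem 3.2 treats any prescribed eigenbasis with $O(\log N)$-bit arithmetic. Its cost is always $O(N^{2-1/d+\delta})$. It drops to that of Theorem 3.1 under an explicit bound on the number of close pairs of frequencies.

3. *A matching lower bound.* Theorem 4.1 shows that some eigenbases on the sphere require order $N^{2-1/d}/\log N$ operations. The worst-case exponent for prescribed bases is therefore $2-1/d$.

4. *Inverse and framelet transforms.* Corollary 3.6 extends Theorem 3.1 to the adjoint and the inverse. This gives unconditional, though not nearly linear, complexity bounds for the filter bank algorithms of [21].

Section 2 proves the compression theorem for spectral windows. Section 3 constructs the transforms. Section 4 proves the lower bound, and Section 5 discusses what remains open.

## 2. Wave packets and spectral windows on manifolds

We make the following standing assumptions.

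1. $\mathcal M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge2$. The measure $\mu$ is the Riemannian measure normalized to have mass one.

2. $(u_k)_{k\ge1}$ is an orthonormal basis of $L_2(\mathcal M)$ with $\Delta u_k=-\lambda_k^2u_k$ and $0=\lambda_1<\lambda_2\le\cdots$. We call $\lambda_k$ the *frequency* of $u_k$.

Weyl's law with remainder [15] gives, for $N\ge2$ and $\lambda\ge0$,

$$
\lambda_N\asymp N^{1/d},\qquad \#\{k:|\lambda_k-\lambda|\le1\}\le C(1+\lambda)^{d-1}. \tag{2.1}
$$

Fix $0<\delta<1/10$ and let $h>0$ be sufficiently small. Put $P=-h^2\Delta$ and $U(t)=e^{-itP/h}$. Let $\Phi_t$ be the Hamiltonian flow of $p(x,\xi)=|\xi|_x^2$, and fix a Riemannian distance on $T^*\mathcal M$. We use three scales:

$$
r=h^{1/2-\delta},\qquad w=h^{1-\delta},\qquad \tau=h^{\delta/2}.
$$

A quantity is *negligible* if it is $O(h^j)$ for every $j$. We write $X\lessapprox Y$ if $X\le Ch^{-c\delta}Y$, where $c$ depends only on $d$. Other constants may depend on $\mathcal M$, $\delta$ and the required order of accuracy.

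### 2.1. Wave packets

Choose finitely many charts, with coordinates $y$ in which $d\mu=\rho_\alpha\,dy$. Choose real smooth functions $\chi_\alpha$, compactly supported in these charts, with $\sum_\alpha\chi_\alpha^2=1$. Choose a real $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{\mathbf n\in\mathbb Z^d}\varphi(y-\mathbf n)^2=1$. For $\nu=(\alpha,\mathbf n,\mathbf l)$ with $\mathbf n,\mathbf l\in\mathbb Z^d$, define

$$
g_\nu=(2\pi)^{-d/2}h^{-d/4}\,\chi_\alpha\rho_\alpha^{-1/2}\,\varphi(h^{-1/2}y-\mathbf n)\,e^{ih^{-1/2}\mathbf l\cdot y}.
$$

Let $\mathcal A$ be the set of $\nu$ with $g_\nu\ne0$. The *centre* $z_\nu\in T^*\mathcal M$ has coordinates $(y_\nu,\eta_\nu)=h^{1/2}(\mathbf n,\mathbf l)$. Set

$$
\mathcal A_0=\{\nu\in\mathcal A:\ 1/4\le p(z_\nu)\le8\},\qquad\text{so that}\quad |\mathcal A_0|=O(h^{-d}).
$$

Parseval's identity on cubes of side $2\pi h^{1/2}$ gives $\sum_\nu|\langle f,g_\nu\rangle|^2=\|f\|^2$. We identify $f$ with $(\langle f,g_\nu\rangle)_\nu$, which makes $L_2(\mathcal M)$ a closed subspace of $\ell_2(\mathcal A)$. A bounded operator $O$ on $L_2(\mathcal M)$ is extended by zero on the orthogonal complement. Its matrix entries are then $\langle Og_{\nu'},g_\nu\rangle$.

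**Lemma 2.1.** *The following hold uniformly.*

*(i) If $Pu=Eu$, $\|u\|=1$ and $1/2\le E\le5$, then the sum of $|\langle u,g_\nu\rangle|$ over all $\nu$ with $|p(z_\nu)-E|\ge r/2$ is negligible.*

*(ii) If $\nu,\nu'\in\mathcal A_0$, $|t|\le1$ and $\operatorname{dist}(\Phi_tz_\nu,z_{\nu'})\ge r$, then $\langle U(t)g_\nu,g_{\nu'}\rangle$ is negligible.*

*Proof.* We have $g_\nu=h^{-d/4}e^{i\eta_\nu\cdot y/h}\beta(y')$, where $y'=h^{-1/2}(y-y_\nu)$ and the profile $\beta$ lies in a bounded subset of $C_c^\infty((-1,1)^d)$. Write $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

(i) The operator $P-p(z_\nu)$ acts on the profile as $h^{1/2}\langle\eta_\nu\rangle^2$ times a differential operator whose coefficients are uniformly bounded in $C^\infty$. For the indices in question,

$$
|\langle u,g_\nu\rangle|\le\frac{\|(P-p(z_\nu))^jg_\nu\|}{|p(z_\nu)-E|^j}\le C_j\Big(\frac{h^{1/2}\langle\eta_\nu\rangle^2}{|p(z_\nu)-E|}\Big)^j\le C_j'h^{j\delta},
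$$

because $\langle\eta_\nu\rangle^2\asymp1+p(z_\nu)$. Integration by parts and $\|u\|_{H^j}\le C_jh^{-j}$ also give $|\langle u,g_\nu\rangle|\le C_j\langle\eta_\nu\rangle^{-j}$. For $j>2d$, the geometric mean of the two bounds sums to $O(h^{j\delta/2-d})$.

(ii) We use the semiclassical calculus of [24]. Let $b$ lie in a bounded subset of $C_c^\infty(T^*\mathcal M)$. Up to negligible errors, $\operatorname{Op}_h(b)-b(z_\nu)$ acts on the profile as the pseudodifferential operator with symbol

$$
b(y_\nu+h^{1/2}y',\eta_\nu+h^{1/2}\eta')-b(z_\nu)+O(h).
$$

This is $h^{1/2}$ times a symbol of at most linear growth with bounded derivatives. Such symbols map bounded subsets of the Schwartz space to bounded subsets. Hence

$$
\|(\operatorname{Op}_h(b)-b(z_\nu))^jg_\nu\|\le C_jh^{j/2}. \tag{2.2}
$$

Now let $b$ be real, with self-adjoint quantization $O$. Egorov's theorem ([24, Chapters 11 and 15], [10, Section 3]) states that, uniformly for $|t|\le1$, $U(-t)OU(t)$ equals $\operatorname{Op}_h(b_t)$ up to an operator of negligible norm. Here $b_t$ is supported in a fixed compact set and $b_t=b\circ\Phi_t+O(h)$ in $C^\infty$. So (2.2) gives

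$$
\|(O-b(\Phi_tz_\nu))^jU(t)g_\nu\|\le C_jh^{j/2}.
$$

Write $b(\Phi_tz_\nu)-b(z_{\nu'})=(O-b(z_{\nu'}))-(O-b(\Phi_tz_\nu))$ and expand the $j$th power. Using the last estimate, (2.2) for $\nu'$, and self-adjointness, we obtain

$$
|b(\Phi_tz_\nu)-b(z_{\nu'})|^j\,|\langle U(t)g_\nu,g_{\nu'}\rangle|\le C_jh^{j/2}.
$$

Take finitely many functions $b$ that together embed $\{p\le8\}$ bi-Lipschitzly in a Euclidean space. For one of them the difference on the left is at least $cr$. The inner product is therefore $O(h^{j\delta})$. ∎

We make $\mathcal A$ into a graph. Two indices $\nu,\nu'\in\mathcal A_0$ are adjacent if $\operatorname{dist}(\Phi_tz_\nu,z_{\nu'})<r$ for some $|t|\le\tau$, or if the same holds with $\nu,\nu'$ exchanged. The remaining indices are isolated. Let $\mathcal T(\nu)$ be the ball of radius $1/\tau$ about $\nu$ in this graph.

A matrix indexed by subsets of $\mathcal A$ has *range* $\ell$ if its entries vanish at graph distance greater than $\ell$. An $h$-dependent matrix is *local* if its norm is $O(h^{-C})$ and, for each $j$, it is within $O(h^j)$ in operator norm of a matrix whose range is at most a power of $\log(1/h)$.

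Sums, products and adjoints of local matrices are local. So are the inverse and the square root of a local Hermitian matrix with spectrum in a fixed compact subinterval of $(0,\infty)$. Indeed, $x^{-1}$ and $x^{1/2}$ are analytic near that interval. They are therefore operator Lipschitz there, and polynomials of degree $O(j\log(1/h))$ approximate them within $h^j$.

Fix $E\in[1,4]$. The *window* centred at $E$ is described by

$$
A=\frac{P-E}{w},\qquad Au_k=s_ku_k,\qquad s_k=\frac{h^2\lambda_k^2-E}{w}.
$$

For $i=1,\dots,4$, fix a smooth function $0\le\psi_i\le1$ that equals $1$ on $[-i,i]$ and is supported in $[-i-1,i+1]$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{u_k:|s_k|\le4\}$. All estimates below are uniform in $E$.

**Lemma 2.2.** *Let $\nu\in\mathcal A_0$.*

*(i) $|\mathcal T(\nu)|\le Ch^{-1/2-3d\delta}$.*

*(ii) $f(A)$ is local, uniformly for $f$ in a bounded set of smooth functions supported in $[-5,5]$.*

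*(iii) $\|\Pi g_\nu\|^2\le Ch^{1/2-2\delta}$.*

*Proof.* (i) The maps $\Phi_t$, $|t|\le1$, are uniformly Lipschitz on $\{p\le8\}$. A path of at most $1/\tau$ edges uses total time at most $1$. By telescoping, its last centre lies within $Cr/\tau$ of the curve $\{\Phi_tz_\nu:|t|\le1\}$. This neighbourhood is covered by $O(\tau/r)$ balls of radius $O(r/\tau)$. Each ball contains $O((r\tau^{-1}h^{-1/2})^{2d})=O(h^{-3d\delta})$ centres.

(ii) With $\widehat f(\sigma)=\int f(s)e^{-is\sigma}ds$, we have

$$
f(A)=\frac{h^{-\delta}}{2\pi}\int\widehat f(h^{-\delta}t)\,e^{-itE/h}\,U(-t)\,dt. \tag{2.3}
$$

The part $|t|>\tau$ has negligible norm. By Lemma 2.1(ii), the $O(h^{-2d})$ entries at distinct non-adjacent indices of $\mathcal A_0$ are negligible. Moreover, $f(A)=\sum_kf(s_k)u_ku_k^*$ has $O(h^{-d})$ terms. So by Lemma 2.1(i), the rows and columns outside $\mathcal A_0$ contribute negligible norm.

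(iii) The Hamiltonian vector field does not vanish on $\{1/4\le p\le8\}$. Thus $\operatorname{dist}(\Phi_tz_\nu,z_\nu)\ge c|t|$ for $|t|\le\tau$. By Lemma 2.1(ii), only the times $|t|\le Cr$ contribute non-negligibly to the diagonal entry of (2.3). Hence $\|\Pi g_\nu\|^2\le\langle\psi_4(A)g_\nu,g_\nu\rangle\le Ch^{-\delta}r$. ∎

### 2.2. Compression of a spectral window

About $h^{1/2-d}$ packets interact with a window, although its dimension is at most about $h^{1-d}$. We discard the excess at random. The packets that remain are sparse along every trajectory.

**Lemma 2.3.** *Let $\theta=h^{1/2-3\delta}$. There is a set $J\subset\mathcal A_0$ with $|J|\lessapprox h^{1-d}$ and $|J\cap\mathcal T(\nu)|\lessapprox1$ for all $\nu\in\mathcal A_0$, such that*

$$
\tfrac12\|f\|^2\le\theta^{-1}\sum_{\nu\in J}|\langle f,g_\nu\rangle|^2\le\tfrac32\|f\|^2\qquad\text{whenever }\Pi f=f. \tag{2.4}
$$

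*Proof.* The shell $\mathcal S=\{\nu:|p(z_\nu)-E|\le r\}$ has $O(rh^{-d})$ elements. Put each of them in $J$ independently with probability $\theta$.

Since $4w\le r/2$, Lemma 2.1(i) shows that $\sum_{\nu\in J}\theta^{-1}(\Pi g_\nu)(\Pi g_\nu)^*$ has expectation $\Pi$, up to a negligible error. By Lemma 2.2(iii), each summand has norm at most $Ch^\delta$.

We use the matrix Chernoff inequality [19, Theorem 1.1] in the following form. Suppose that independent positive semidefinite $n\times n$ matrices have norm at most $\kappa$, and that their expected sum has spectrum in $[0.9,1.1]$. Then their sum has spectrum in $[1/2,3/2]$ with probability at least $1-2ne^{-c/\kappa}$. Consequently, (2.4) fails with negligible probability.

The expectations of $|J|$ and $|J\cap\mathcal T(\nu)|$ are at most $Ch^{1-d-4\delta}$ and $Ch^{-3(d+1)\delta}$. By the scalar Chernoff inequality, each count exceeds twice its bound with probability at most $\exp(-ch^{-\delta})$. A union bound over $\mathcal A_0$ completes the proof. ∎

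For $a\in[5,6]$, put $f_a(s)=(a+s)\psi_2(s)$.

**Theorem 2.4 (Compression).** *There are an integer $n\lessapprox h^{1-d}$ and orthonormal vectors $y_k\in\mathbb C^n$, indexed by the $k$ with $|s_k|\le3$, with the following property. For $a\in[5,6]$, define*

$$
H_0=\sum_kf_a(s_k)\,y_ky_k^*,\qquad W_0=\sum_k\psi_1(s_k)\,y_ku_k^*.
$$

*For every $j$ there are a Hermitian matrix $H$ and a matrix $W$ such that*

*(i) $\|H-H_0\|+\|W-W_0\|=O(h^j)$;*

*(ii) $H$ has $\lessapprox h^{1-d}$ nonzero entries;*

*(iii) $W$ has $\lessapprox h^{1/2-d}$ nonzero entries, all in columns indexed by $\mathcal A_0$.*

*Proof.* Take $J$ from Lemma 2.3 and put $n=|J|$. Let $R:\ell_2(\mathcal A)\to\mathbb C^J$ be $\theta^{-1/2}$ times the restriction to $J$. Define

$$
B=R\psi_3(A),\qquad Y=I-\psi_3(A)^2+B^*B,\qquad D=Y^{-1}B^*.
$$

By (2.4), $\frac12\psi_3(A)^2\le B^*B\le\frac32\psi_3(A)^2$, so $\frac12\le Y\le\frac32$. Thus $B$, $Y$ and $D$ are local and uniformly bounded. Next define

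$$
Q=D^*D+(I-BD)^*(I-BD),\qquad Z=Q^{1/2}B.
$$

The matrix $Q$ is local and uniformly bounded. For $c\in\mathbb C^J$,

$$
\|c\|\le\|B\|\,\|Dc\|+\|c-BDc\|\le\sqrt{5/2}\,\langle Qc,c\rangle^{1/2}.
$$

Hence $Q\ge2/5$, and $Z$ is local.

Let $f\in\operatorname{span}\{u_k:|s_k|\le3\}$. Then $\psi_3(A)f=f$, so $Yf=B^*Bf$. It follows that $DBf=f$ and $(I-BD)Bf=0$. Therefore $\|Zf\|=\|f\|$, and the vectors $y_k=Zu_k$ with $|s_k|\le3$ are orthonormal.

Finally, $H_0=Zf_a(A)Z^*$ and $W_0=Z\psi_1(A)$ are local. For small $h$ they are within $O(h^j)$ of matrices $H$ and $W$ of range at most $1/\tau$. We may replace $H$ by its Hermitian part. Row $\nu$ of $H$ has at most $|J\cap\mathcal T(\nu)|\lessapprox1$ nonzero entries. Row $\nu$ of $W$ has at most $|\mathcal T(\nu)|\lessapprox h^{-1/2}$. ∎

**Remark.** Lemma 2.3 provides frame bounds only. The factor $Q^{1/2}$ turns them into an exact isometry on the window while preserving locality.

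## 3. Fast Fourier transforms on $\mathcal M$

### 3.1. The model and the main results

A *linear circuit* is a sequence of gates, each computing $\alpha y+\beta z$ from two inputs or earlier results $y,z$. The constants $\alpha,\beta\in\mathbb C$ are precomputed. The *size* of the circuit is its number of gates, which bounds both the arithmetic and the storage up to a constant factor. Reversing the edges and conjugating the constants gives a circuit for the adjoint. Its size is bounded by a constant times the original size plus the numbers of inputs and outputs [5, Chapter 13].

The *gain* from one node to another is the coefficient with which an additive perturbation at the first appears at the second. A circuit of polynomial size is *stable* if all its constants and gains are at most $N^C$ in modulus. Rounding at a gate is an additive perturbation. So a stable circuit can be run on bounded inputs to any polynomial accuracy with $O(\log N)$ bits. Stability is preserved by taking adjoints, by summing outputs, and by composing boundedly many circuits.

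An orthonormal system $v_1,\dots,v_N$ is an *$\varepsilon$-eigenbasis* if

$$
v_k\in\operatorname{span}\{u_l:|\lambda_l-\lambda_k|\le\varepsilon\}\qquad(k\le N).
$$

Let $\varepsilon\le1$. If distinct frequencies up to $\lambda_N+1$ differ by more than $\varepsilon$, then the $v_k$ are exact eigenfunctions. If these frequencies are also simple, then the $v_k$ are the $u_k$ up to phases, which can be absorbed into the circuit.

**Theorem 3.1.** *For all $\delta,K>0$ there is $C=C(\mathcal M,\delta,K)$ with the following property. For every $N$ there is an $N^{-K}$-eigenbasis $v_1,\dots,v_N$ such that, for any $m\le N^2$ points $x_i\in\mathcal M$, the matrix $(v_k(x_i))$ is computed, with error at most $N^{-K}$ in each entry, by a linear circuit of size at most*

$$
CN^\delta\big(m+N^{3/2-1/(2d)}\big).
$$

For the stable version we count close pairs of frequencies:

$$
\mathcal P_N(T)=\#\{(k,l):\ \lambda_k,\lambda_l\le\lambda_N+1,\ |\lambda_k-\lambda_l|\le1/T\}.
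$$

**Theorem 3.2.** *Let $\delta,K>0$ and $1\le T\le N$. For every orthonormal eigenbasis $(u_k)$ and any $m\le N^2$ points, the matrix $(u_k(x_i))_{i\le m,\,k\le N}$ is computed, with error at most $N^{-K}$ in each entry, by a stable linear circuit of size at most*

$$
C(\mathcal M,\delta,K)\,N^\delta\big(m+N^{1+1/(2d)}+NT+\mathcal P_N(T)\big).
$$

**Remark.** By (2.1), $\mathcal P_N(1)\le CN^{2-1/d}$. So $T=1$ gives the size $CN^\delta(m+N^{2-1/d})$ on every manifold. Theorem 3.2 attains the bound of Theorem 3.1 whenever

$$
\mathcal P_N(T)\le CN^{2-1/d}/T\qquad\text{for }T=N^{(d-1)/(2d)}. \tag{3.1}
$$

Near $\lambda_N$, an interval of length $1/T$ contains on average about $T$ frequencies. Thus (3.1) excludes, in mean square, clustering at a scale much coarser than the level spacing. It fails on round spheres.

### 3.2. Reduction to single windows

In both proofs we may assume that $N$ is large and $\delta<1/10$. It suffices to prove the bounds with $N^{c\delta}$ in place of $N^\delta$, where $c$ depends only on $d$.

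**Lemma 3.3.** *For any $m$ points and any $j$, the map $(c_\nu)_{\nu\in\mathcal A_0}\mapsto(\sum_\nu c_\nu g_\nu(x_i))_i$ is computed, with entrywise error $O(h^j)$, by a circuit of size $\lessapprox m+h^{-d}$ whose constants and gains are $O(h^{-C})$.*

*Proof.* We use the Taylor method of [1]. For each of the $O(h^{-d/2})$ pairs $(\alpha,\mathbf n)$, we must evaluate a trigonometric polynomial of degree $O(h^{-1/2})$ in $h^{-1/2}y$ and multiply by a precomputed amplitude. Compute its derivatives of order less than $i$ by radix-two FFTs, on a grid with $\asymp h^{-1/2-\delta}$ points in each direction. Taylor expansion at the nearest grid point reproduces each exponential with error $O(h^{i\delta})$. Take $i\delta\ge j+d$. Each point meets the supports of $O(1)$ pairs $(\alpha,\mathbf n)$, so it costs $O(1)$ further gates. ∎

Put $\eta=N^{-K-2}$. A *cluster* is a maximal run of indices in which consecutive frequencies differ by at most $\eta$. Consider the clusters that meet $\{1,\dots,N\}$. By (2.1), they lie below $\lambda_N+1$, have $O(N)$ members, and have diameter at most $N^{-K}$ in frequency. For Theorem 3.1, the $v_k$ in each cluster will be an orthonormal basis of the span of its $u_k$. For Theorem 3.2 we take $v_k=u_k$.

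Let $1/h$ run through the powers of two in $[N^\delta,\lambda_N]$. The clusters that begin below the first such power, or all of them if there is none, contain $O(N^{d\delta})$ indices. For them we take $v_k=u_k$ and use direct summation.

Every other cluster begins in $[1/h,2/h)$ for one such $h$. For each $h$, place window centres $E$ in $[1,4]$, including the endpoints, with spacing between $w/2$ and $w$. Assign each cluster to the centre nearest to its least value of $h^2\lambda_k^2$. Then $|s_k|\le1$ throughout the cluster. There are $O(h^{-1})$ windows at scale $h$. Each index satisfies $|s_k|\le2$ in only $O(1)$ windows, over all scales.

Let $j_0=d+(K+1)/\delta$. A *window circuit* has inputs indexed by $\mathcal A_0$ and one output for each assigned index $k\le N$. We require the row of its matrix for this output to be within $O(h^{j_0})$ of $v_k^*$ in $\ell_2(\mathcal A)$.

**Lemma 3.4.** *Suppose that every window has a window circuit, and that their total size is $S$. Then $(v_k(x_i))$ is computed, with entrywise error at most $N^{-K}$, by a circuit of size $O(S+N^{c\delta}(m+N))$. This circuit is stable if the window circuits are.*

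*Proof.* At each scale, join the window circuits on their common inputs and take the adjoint. This maps $(c_k)$ to approximations of the packet coefficients of $\sum_kc_kv_k$ on $\mathcal A_0$. Apply Lemma 3.3 with $j=j_0$. Then add the results over the $O(\log N)$ scales and the low frequencies.

To estimate the error, write $v_k(x_i)=\sum_\nu\langle v_k,g_\nu\rangle g_\nu(x_i)$ and note that $|g_\nu|\le Ch^{-d/4}$. The terms outside $\mathcal A_0$ are negligible by Lemma 2.1(i), because $v_k$ combines at most $O(N)=O(h^{-1/\delta})$ eigenfunctions. The two circuit errors contribute $O(h^{j_0-d})=O(N^{-K-1})$. ∎

### 3.3. The transform for an adapted eigenbasis

We need the following adaptation of the block Krylov method of [11] to eigenvectors.

**Lemma 3.5.** *Let $H$ be a Hermitian $n\times n$ matrix with at most $e$ nonzero entries, where $2\le n\le e\le n^2$. Arbitrarily close to $H$ there is a Hermitian matrix $H'=V\Lambda V^*$, with $V$ unitary and $\Lambda$ diagonal, such that $V^*$ has a circuit of size $O(n\sqrt e\log^2n)$. The implied constant is absolute.*

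*Proof.* Put $b=\lceil\sqrt e\rceil$ and $\ell=\lceil n/b\rceil$. We may pad $H$ with zeros and assume that $n=b\ell$. The perturbation below is diagonal, so $V$ can be chosen to respect this padding.

Split the coordinates into $b$ groups of size $\ell$, and let $S:\mathbb C^n\to\mathbb C^b$ sum over each group. Let $H'=H+\epsilon\operatorname{diag}(1,\dots,n)$. Let $\mathsf K$ be the square matrix with block rows $S,SH',\dots,SH'^{\,\ell-1}$.

The coefficient of $\epsilon^{b\ell(\ell-1)/2}$ in $\det\mathsf K$ is, up to sign, a product of $b$ nonzero Vandermonde determinants. The polynomial $\det H'$ is also nonzero. Hence $\mathsf K$ and $H'$ are both invertible for arbitrarily small real $\epsilon$. Fix such an $\epsilon$ and write $H'=V\Lambda V^*$.

Let $\mathsf Z(y_0,\dots,y_{\ell-1})=(y_1,\dots,y_{\ell-1},0)$ be the block shift, and let $\iota$ be the inclusion of the last block. Then $\mathsf KH'=\mathsf Z\mathsf K+\iota SH'^{\,\ell}$. For $G=V^*\mathsf K^{-1}$, this gives

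$$
\Lambda G=G\mathsf Z+XX',\qquad X=G\iota\in\mathbb C^{n\times b},\qquad X'=SH'^{\,\ell}\mathsf K^{-1}\in\mathbb C^{b\times n}.
$$

Since $\mathsf Z^\ell=0$, iteration yields

$$
V^*=G\mathsf K=\sum_{t=0}^{\ell-1}\Lambda^{-t-1}XX'\mathsf Z^t\mathsf K.
$$

We apply this formula to a vector $f$ in three steps.

1. Compute $y=\mathsf Kf$ with $O(\ell e)$ gates.
2. Compute $\beta_t=X'\mathsf Z^ty\in\mathbb C^b$ for $t<\ell$. These are sums of $b^2$ scalar correlations of length $\ell$, which FFTs compute with $O(b^2\ell\log n)$ gates.
3. Put $q_i(z)=\sum_t(\beta_t)_iz^{t+1}$. Then $(V^*f)_k=\sum_{i\le b}X_{ki}\,q_i(1/\Lambda_{kk})$.

Evaluating a polynomial of degree at most $n$ at $n$ fixed points is linear in its coefficients and takes $O(n\log^2n)$ gates [4]. The total size is $O(\ell e+bn\log^2n)$, as claimed. ∎

*Proof of Theorem 3.1.* Fix a window with an assigned cluster and apply Theorem 2.4. The function $f_a$ is not injective, so we first choose $a$ to keep each assigned cluster apart from the rest of the spectrum of $H_0$. Put

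$$
\gamma=\min\{h^\delta\eta,\ n^{-2}/50\}.
$$

Then $\gamma\ge h^{C_1}$, with $C_1$ depending only on $d,\delta,K$. Let $k$ be an assigned index, so that $f_a(s_k)=a+s_k\ge4$. The eigenvalues of $H_0$ are the numbers $f_a(s_l)$ with $|s_l|\le3$, and possibly $0$. For $l$ outside the cluster of $k$ there are three cases.

- If $|s_l|\le2$, then $|f_a(s_k)-f_a(s_l)|=h^{1+\delta}(\lambda_k+\lambda_l)|\lambda_k-\lambda_l|\ge h^\delta\eta$.
- If $|s_l|>2$ and $1-\psi_2(s_l)\le1/20$, then $|f_a(s_k)-f_a(s_l)|\ge|s_k-s_l|-9/20>1/2$.
- If $1-\psi_2(s_l)>1/20$, then $f_a(s_k)-f_a(s_l)$ is affine in $a$ with slope greater than $1/20$. Its modulus is less than $\gamma$ on a set of $a$ of measure at most $40\gamma$.

There are at most $n^2$ pairs $(k,l)$, and $40\gamma n^2<1$. So for some $a\in[5,6]$, the values $\{a+s_k:k\in\mathcal C\}$ of every assigned cluster $\mathcal C$ are at distance at least $\gamma$ from all other eigenvalues of $H_0$.

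Take $H$ and $W$ from Theorem 2.4 with $j=j_0+C_1+d$. Take $H'=V\Lambda V^*$ from Lemma 3.5, so close to $H$ that $\epsilon:=\|H'-H_0\|=O(h^j)$. By Weyl's perturbation inequality, $H'$ has exactly $|\mathcal C|$ eigenvalues within $\epsilon$ of $\{a+s_k:k\in\mathcal C\}$. Denote the corresponding columns of $V$ by $y_k'$, $k\in\mathcal C$.

Each $y_k'$ satisfies the eigenvalue equation of $H_0$ with residual at most $\epsilon$. Its component orthogonal to $\operatorname{span}\{y_l:l\in\mathcal C\}$ therefore has norm at most $2\epsilon/\gamma$. Project the $y_k'$ onto this span and orthonormalize by polar decomposition. This gives a unitary matrix $(O_{lk})_{l,k\in\mathcal C}$ with

$$
\Big\|y_k'-\sum_{l\in\mathcal C}O_{lk}y_l\Big\|\le Cn\epsilon/\gamma=O(h^{j_0}).
$$

Define $v_k=\sum_{l\in\mathcal C}O_{lk}u_l$. Taken over all clusters and restricted to $k\le N$, these functions form an $N^{-K}$-eigenbasis. It does not depend on the points $x_i$.

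Since $\psi_1(s_l)=1$ on $\mathcal C$, we have $(\sum_lO_{lk}y_l)^*W_0=v_k^*$. Hence $y_k'^*W=v_k^*+O(h^{j_0})$. So $W$ followed by $V^*$ is a window circuit, and its size is

$$
\lessapprox h^{1/2-d}+h^{-3(d-1)/2}\le2h^{-3(d-1)/2},
$$

because $d\ge2$. Summing over the $O(h^{-1})$ windows and over the scales $h^{-1}\le CN^{1/d}$ gives $S\le CN^{(3d-1)/(2d)+c\delta}$. Lemma 3.4 completes the proof. ∎

The construction is summarized below in the adjoint direction. The forward transform runs the same steps in reverse.

> **Algorithm 1 (adjoint transform at scale $h$).**
> *Input:* values at $x_1,\dots,x_m$.
> 1. Compute packet coefficients by the adjoint of Lemma 3.3.
> 2. For each window, multiply by the sparse matrix $W$.
> 3. For each window, apply $V^*$ by Lemma 3.5 and keep the assigned entries.
>
> *Output:* the coefficients belonging to scale $h$.

### 3.4. The stable transform for a prescribed eigenbasis

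*Proof of Theorem 3.2.* Fix a window. Apply Theorem 2.4 with $a=5$ and with $j$ large, to be chosen below. Both $H$ and $H_0$ have norm at most $10$.

Put $q=\lceil3Th^{-\delta}\rceil$ and divide $[-1,1]$ into intervals $I$ of length $1/q$. Keep those that contain $s_k$ for some assigned $k\le N$. Let $3I\subset[-2,2]$ be the concentric triple of $I$, and put

$$
\mathcal K_I=\{l:s_l\in3I\},\qquad n_I=|\mathcal K_I|.
$$

For $l,l'\in\mathcal K_I$ we have $|\lambda_l-\lambda_{l'}|\le3h^{-\delta}/q\le1/T$ and $\lambda_l\le\lambda_N+1$. The triples have bounded overlap. Hence $\sum_In_I\le4n$ in each window, and the sum of $n_I^2$ over all intervals and all windows is $O(\mathcal P_N(T))$.

Choose a smooth $\beta_I$ that equals $1$ on $5+I$, is supported in $5+3I$, and has $i$th derivative $O(q^i)$ for each $i$. Then

$$
\beta_I(H_0)W_0=\sum_{l\in\mathcal K_I}\beta_I(5+s_l)\psi_1(s_l)\,y_lu_l^*. \tag{3.2}
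$$

Let $G_I$ be the $n\times n_I$ matrix with the orthonormal columns $y_l$, $l\in\mathcal K_I$. Select $n_I$ rows forming a submatrix $G_I'$ whose determinant has maximal modulus, as in [13]. By Cramer's rule, the entries of $G_IG_I'^{-1}$ have modulus at most $1$. Thus $\|G_I'^{-1}\|\le n$. Restricting (3.2) to the selected rows and multiplying by $G_I'^{-1}$ recovers $u_k^*$ for every $k$ with $s_k\in I$.

Expand $\beta_I$ in the Chebyshev polynomials $\mathsf T_t(x/10)$. The coefficients are bounded, and they are $O((q/t)^i)$ for every $i$. Truncation at degree $\ell=\lceil qh^{-\delta}\rceil$ has negligible error, because $\ell$ is bounded by a fixed power of $1/h$.

For an input $c$, compute $\mathsf T_t(H/10)Wc$ for $t\le\ell$ by the three-term recurrence. For each $I$, form only the $n_I$ selected entries of the truncated series, and multiply them by $G_I'^{-1}$.

A perturbation in the recurrence is propagated by Chebyshev polynomials of $H/10$ of the first or second kind, whose norms are at most $\ell+1$. So the circuit is stable. For the same reason, $\|\mathsf T_t(H/10)-\mathsf T_t(H_0/10)\|\le Ct^2\|H-H_0\|$. The output rows therefore have error $O(n\ell^3h^j)$, which is $O(h^{j_0})$ for large $j$.

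We have obtained a window circuit of size

$$
\lessapprox h^{1/2-d}+\ell h^{1-d}+\ell\sum_In_I+\sum_In_I^2\ \lessapprox\ h^{1/2-d}+Th^{1-d}+\sum_In_I^2.
$$

Summing over windows and scales gives $S\le CN^{c\delta}(N^{1+1/(2d)}+NT+\mathcal P_N(T))$. Now apply Lemma 3.4. ∎

### 3.5. Inverse transforms and framelet filter bank transforms

Suppose that $m=O(N)$ points and positive weights $\omega_i$ satisfy

$$
c_1\|f\|^2\le\sum_i\omega_i|f(x_i)|^2\le c_2\|f\|^2\qquad\text{for }f\in\operatorname{span}\{u_l:\lambda_l\le\lambda_N+1\}, \tag{3.3}
$$

with fixed $0<c_1\le c_2$. Such rules exist on every closed manifold [12, Theorem 5.1]; see also [23].

**Corollary 3.6.** *For all $\delta,K>0$ there is an $N^{-K}$-eigenbasis with the following property. If (3.3) holds and $F=(\sqrt{\omega_i}\,v_k(x_i))$, then $F$, $F^*$ and $(F^*F)^{-1}F^*$ are computed within $N^{-K}$ in operator norm by circuits of size $O(N^{3/2-1/(2d)+\delta})$.*

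*Proof.* Taking $f=1$ in (3.3) shows that the weights are bounded. Apply Theorem 3.1 with $\delta/2$ and $K+3$, and take adjoints. Since $c_1\le F^*F\le c_2$, the series

$$
(F^*F)^{-1}=c_2^{-1}\sum_{t\ge0}(I-F^*F/c_2)^t
$$

converges geometrically. It suffices to keep $O(\log N)$ terms, evaluated by Horner's rule. ∎

**Remark.** For a fixed filter bank, Algorithms 1 and 2 of [21] consist of diagonal multiplications by the masks and $O(\log N)$ weighted transforms of the form (1.1) or their adjoints. With $O(N)$ nodes at each level and the pairs $(v_k,\lambda_k)$, they can be run in $O(N^{3/2-1/(2d)+\delta})$ operations on every closed manifold. The masks need no smoothness. The hypotheses of [21] that guarantee exact tightness are a separate matter.

## 4. A lower bound on the sphere

We now show that the freedom to choose the basis in Theorem 3.1 cannot be removed. Let $N$ be the dimension of the space of polynomials of degree at most $L$ on $\mathbb S^d$.

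**Theorem 4.1.** *For every large $L$ there are $N$ points on $\mathbb S^d$ and a real orthonormal basis of this space, consisting of spherical harmonics, with the following property. Every linear circuit that computes the matrix of (1.1) with entrywise error at most $N^{-5}$ has size at least $c_dN^{2-1/d}/\log N$.*

*Proof.* Fix a real orthonormal basis $(Y_k)$ of spherical harmonics. Choose $N$ points that maximize $|\det F_0|$, where $F_0=(Y_k(x_i))$. The Lagrange polynomials of these points are bounded by $1$. Their coefficient vectors are the columns of $F_0^{-1}$, so the entries of $F_0^{-1}$ are bounded by $1$.

There are $q\asymp L^{2d-1}\asymp N^{2-1/d}$ pairs $k<l$ for which $Y_k$ and $Y_l$ have the same degree. Give each such pair a sign $\sigma_{kl}=-\sigma_{lk}\in\{\pm1\}$, and let all other entries of $\sigma$ be zero. The orthogonal matrix $O_\sigma=\exp(N^{-3}\sigma)$ preserves degrees. It defines another eigenbasis, whose transform is $F_0O_\sigma$. Since $\|\sigma\|\le N$,

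$$
\|O_\sigma-I-N^{-3}\sigma\|\le N^{-4}.
$$

If $\widetilde F$ is within $N^{-5}$ of $F_0O_\sigma$ entrywise, then $F_0^{-1}\widetilde F$ is within $N^{-4}$ of $O_\sigma$ entrywise. So $\operatorname{Re}(F_0^{-1}\widetilde F)_{kl}$ has sign $\sigma_{kl}$ for all $q$ pairs.

Suppose that all $2^q$ bases admit circuits of size at most $S$. We may assume that $N\le S\le q/4$. There are at most $(2S)^{3S}$ ways to wire a circuit with $S$ gates and to select its outputs. For a fixed wiring, the $q$ real parts above are polynomials of degree at most $S$ in $4S$ real parameters.

Warren's theorem [22] states that $q$ polynomials of degree at most $D$ in $v\le q$ variables have at most $(4eDq/v)^v$ strict sign patterns. Therefore

$$
2^q\le(2S)^{3S}(eq)^{4S},
$$

which gives $S\ge c_dq/\log N$. ∎

Together with Theorem 3.2 for $T=1$, this identifies $2-1/d$ as the worst-case exponent for prescribed eigenbases. In particular, a compression scheme that accepts an arbitrary eigenbasis, as the butterfly factorization does, cannot guarantee an exponent below $3/2$ on all surfaces at this accuracy.

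## 5. Final remarks

1. We do not obtain a nearly linear transform, and we know no superlinear lower bound in the setting of Theorem 3.1. If Lemma 3.5 held with size $n^{\alpha+o(1)}$ for matrices with $n^{1+o(1)}$ nonzero entries, our reduction would give the exponent $\max\{1+1/(2d),\ (1+\alpha(d-1))/d\}$.

2. The constants in the circuit of Lemma 3.5 may be very large, so Theorem 3.1 is a statement about arithmetic complexity. Theorem 3.2 controls the bit complexity. We do not know whether a stable circuit attains the exponent $3/2-1/(2d)$ on every manifold, and we have not proved (3.1) for generic metrics.

3. All bounds concern the application of a precomputed transform. The precomputation uses the eigenfunctions, and the constants grow as $\delta\to0$. We make no claim about performance at practical sizes.

4. The only dynamical input is Egorov's theorem for bounded times, which is why chaotic flows cause no difficulty. Manifolds with boundary and metrics of limited smoothness would need a substitute for Lemma 2.1 and are not covered here.
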